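\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bc}{\mathbf c}

\begin{document}

\title[Skein classes in Seifert homology spheres]{Quantum invariants detect all skein classes in Seifert homology spheres}
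\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Witten--Reshetikhin--Turaev invariants of links in a closed $3$-manifold define a linear map from its Kauffman bracket skein module over $\Q(A)$ to functions on roots of unity. Questions about the injectivity of this map go back to Gilmer and Masbaum and to Garoufalidis and L\^e. We prove that it is injective for every Seifert fibered integral homology sphere, with any number of exceptional fibers. We also show that these skein modules are spanned by colored exceptional fibers, and we identify them with explicit spaces of false theta functions.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of whether quantum invariants see all of the skein module of a closed $3$-manifold. We answer it for Seifert fibered homology spheres, and as a consequence we describe their skein modules in terms of $q$-series.

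We begin with some background. Let $M$ be an oriented $3$-manifold. The skein module $\cS(M)$ of Przytycki and Turaev is the vector space over $\K:=\Q(A)$ spanned by the isotopy classes of framed links in $M$, modulo the Kauffman bracket relations. If $M$ is closed, then $\cS(M)$ is finite-dimensional by a theorem of Gunningham, Jordan, and Safronov \cite{GJS}. It is nevertheless hard to decide whether a given combination of links is zero.

One way to prove that a class is nonzero is to use the $\mathrm{SO}(3)$ Witten--Reshetikhin--Turaev (WRT) invariants $\langle M,L\rangle_\zeta$, where $\zeta$ is a primitive $2p$-th root of unity and $p\geq3$ is odd \cite{BHMV}. These satisfy the Kauffman relations with $A=\zeta$. Hence each $\sigma\in\cS(M)$ determines a function $\zeta\mapsto\langle M,\sigma\rangle_\zeta$, well defined up to finitely many values. Gilmer and Masbaum \cite{GM} call the resulting linear map the evaluation map; the idea was used earlier by Gilmer and Harris \cite{GH}. For an integral homology sphere $M$, Garoufalidis and L\^e \cite{GL} lifted it to a map $\varphi_M$ from the skein module over $\Z[A^{\pm1}]$ to the Habiro ring in $q=A^4$, with $A$ adjoined.

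For the product of a surface and a circle, the results of \cite{GM} and of Detcherry and Wolff \cite{DW} show that the evaluation map is injective on each summand of the grading by $H_1(M;\Z/2)$. Kitaeff \cite{Kitaeff} found that this can fail for torus bundles. For homology spheres the grading is trivial, and the problem takes the following form.

\begin{problem}
For which integral homology spheres is the evaluation map injective?
\end{problem}

Garoufalidis and L\^e asked about the injectivity of $\varphi_M$ for hyperbolic $M$. They noted that it holds over $\K$ for the $-1/2$ surgery on the figure-eight knot, by work of Wheeler \cite{Wheeler} and of Detcherry, Kalfagianni, and Sikora \cite{DKS1}. Park \cite{Park} studied a related map, which attaches $q$-series to skein classes. An injectivity statement for such $q$-series was proved in \cite[Proposition F.4]{Polarized} for a family of surgeries on the trefoil, which are Seifert manifolds with three exceptional fibers.

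Both injectivity results use a computation of $\cS(M)$ from a finite character variety, a method developed in \cite{DKS1,DKS2}. A Seifert homology sphere with four or more exceptional fibers contains incompressible tori and has a character variety of positive dimension, so that method does not apply to it. Our main result solves the problem for the whole Seifert family.

\begin{theorem}\label{main}
Let $M$ be a Seifert fibered integral homology sphere and let $\sigma\in\cS(M)$ be nonzero. Then $\langle M,\sigma\rangle_\zeta\neq0$ for every sufficiently large prime $p$ and every primitive $2p$-th root of unity $\zeta$. In particular, the evaluation map of $M$ is injective.
\end{theorem}

\begin{remark}
Some hypothesis on the homology sphere is needed. We have $\cS(M\#M)=\cS(M)\otimes\cS(M)$ by \cite{Przytycki}, and the evaluation map of $M\#M$ kills every $\sigma\otimes\sigma'-\sigma'\otimes\sigma$.
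\end{remark}

Lawrence and Zagier \cite{LZ} discovered that the WRT invariants of the Poincar\'e sphere are radial limits of a false theta function. This was extended to Brieskorn spheres by Hikami \cite{Hikami}, and versions with colored links appear in \cite{CCKPS,GPPV,Park}. We show that such series account for the entire skein module and satisfy exactly its relations.

\begin{theorem}\label{second}
Let $M$ be a Seifert fibered integral homology sphere. Then $\cS(M)$ is spanned by colored exceptional fibers. For one of the two orientations of $M$, there is a $\K$-linear isomorphism $\sigma\mapsto Z_\sigma$ from $\cS(M)$ onto an explicit space of false theta functions such that
\[
\langle M,\sigma\rangle_\zeta=\nu_\zeta\lim_{A\to\zeta}Z_\sigma
\]
for all sufficiently large primes $p$ and all primitive $2p$-th roots of unity $\zeta$. Here the limit is radial, and $\nu_\zeta\ne0$ does not depend on $\sigma$.
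\end{theorem}

\begin{remark}
The series are written down in Section 5. Theorem \ref{explicit} also gives a finite test for the vanishing of a combination of colored fibers, which we illustrate in Section 6.
\end{remark}

Theorem \ref{main} has two immediate applications.

\begin{corollary}\label{cor}
Let $M$ be a Seifert fibered integral homology sphere.
\begin{enumerate}
\item The kernel of the Garoufalidis--L\^e map $\varphi_M$ is exactly the torsion submodule.
\item Every orientation-preserving diffeomorphism of $M$ acts trivially on $\cS(M)$.
\end{enumerate}
\end{corollary}

The plan of the paper is the following. Section 2 reviews the skein algebra of the torus and expresses the invariants of colored fibers as Gauss sums weighted by rational functions. In Section 3 we show that these fibers span $\cS(M)$ and find relations among them. In Section 4 we show that the poles of the rational function prevent such a Gauss sum from vanishing. Section 5 combines these results, and Section 6 contains examples and questions.

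\section{Preliminaries}

Throughout, we put $t:=-A$, $\delta:=t^2+t^{-2}$, and $\kappa:=t^2-t^{-2}$. A product of two vector spaces inside a ring or module means the span of the products of their elements.

\subsection{The skein algebra of the torus}
Let $\cT$ be the $\K$-algebra generated by $X^{\pm1}$ and $Y^{\pm1}$ subject to $YX=t^2XY$. The elements $e_{(a,b)}:=t^{ab}X^bY^a$ form a basis, and $e_ue_v=t^{\det(u,v)}e_{u+v}$. Let $s$ be the involution $e_u\mapsto e_{-u}$. On any space with an action of $s$, the superscripts $+$ and $-$ denote the even and odd parts.

Frohman and Gelca \cite{FG} showed that the skein algebra of the torus is isomorphic to $\cB:=\cT^+$. For suitably oriented coordinates, the simple closed curve of primitive class $u$ corresponds to $-(e_u+e_{-u})$. Two curves which meet once generate $\cB$. Indeed, their two products determine the two resolutions of their crossing, after division by $\kappa$, and every slope is reached by repeating this step. We set
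\[
Q:=X+X^{-1},\qquad D:=X-X^{-1},\qquad C:=Y+Y^{-1},\qquad\nabla:=Y-Y^{-1}.
\]
Thus $Q$ and $C$ generate $\cB$, while $D$ and $\nabla$ are odd. The relation $YX=t^2XY$ gives
\begin{equation}\label{comm}
\begin{gathered}
2CQ-\delta QC=\kappa D\nabla,\qquad 2QC-\delta CQ=-\kappa\nabla D,\\
\kappa CD^2=\delta\nabla DQ-2Q\nabla D.
\end{gathered}
\end{equation}
Let $R:=\K[X^{\pm1}]$. Then $R^+=\K[Q]$ and $R=R^+\oplus DR^+$. Decomposing $\K[Y^{\pm1}]$ in the same way, we obtain
\begin{equation}\label{Bdec}
\cB=\K[C]R^+\oplus\K[C]\nabla DR^+.
\end{equation}
The elements $D_m:=Y^mDY^{-m}=t^{2m}X-t^{-2m}X^{-1}$, for $m\in\Z$, are pairwise coprime in $R$.

The next lemma is a concrete form of the standard Morita equivalence between $\cB$ and $\cT\rtimes\langle s\rangle$.

\begin{lemma}\label{morita}
There are $\alpha,\alpha'\in\cT^-$ with $D\alpha+\nabla\alpha'=1$. Consequently, every $\cT$-module $U$ with a compatible action of $s$ satisfies $U^+=DU^-+\nabla U^-$.
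\end{lemma}

\begin{proof}
In the right module $\cT/(D\cT+\nabla\cT)$, the class of $1$ is fixed by $X^2$ and by $Y^2$. Since $Y^2X^2=t^8X^2Y^2$, this class is zero. So $1=D\alpha+\nabla\alpha'$ for some $\alpha,\alpha'$, and by taking even parts we may assume that both are odd. For $u\in U^+$ we then have $u=D(\alpha u)+\nabla(\alpha'u)$.
\end{proof}

Consider a solid torus with meridian $\mu$ and a longitude $\lambda$. Its skein module has the basis $\chi_c$ $(c\geq1)$ defined by
\[
\chi_0:=0,\qquad\chi_1:=\emptyset,\qquad\chi_{c+1}:=-\lambda\chi_c-\chi_{c-1}.
\]
We call $\chi_c$ the core colored by $c$. The meridian acts on it by $-(t^{2c}+t^{-2c})$. Comparing the actions of the generators $\mu$ and $\lambda$, we see that this skein module is isomorphic to the left $\cB$-module
\begin{equation}\label{solid}
\big(\cT/\cT(e_\mu-1)\big)^-,\qquad\text{via }\ \chi_c\mapsto e_{c\lambda}-e_{-c\lambda}.
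\end{equation}
A solid torus lying on the other side of the torus gives, in the same way, the right module $(\cT/(e_\mu-1)\cT)^-$.

\subsection{Seifert homology spheres}
Let $d_1,\dots,d_n$ be disjoint discs in $S^2$, where $n\geq2$. Choose nested discs $d_1=\Delta_1\subset\dots\subset\Delta_n$ such that $\Delta_k$ contains $d_1,\dots,d_k$ and misses the other $d_i$. On each torus $\partial d_i\times S^1$ or $\partial\Delta_k\times S^1$ we use coordinates in which $(1,0)$ is the horizontal curve $y$ and $(0,1)$ is the fiber $f$. In a product of skeins, the left factor lies on the outside. We orient all the curves $y$ in the same rotational sense, chosen so that the identification of Section 2.1 holds. Thus $y=-C$ and $f=-Q$.

Every Seifert fibered integral homology sphere $M$ arises from $S^2\times S^1$ by replacing each $d_i\times S^1$ with a solid torus $O_i$ of meridian $\mu_i=(a_i,b_i)$. Here the $a_i\geq2$ are pairwise coprime, and $\sum_ib_i/a_i=\pm1/P$, where $P:=a_1\cdots a_n$. The case $n=2$ gives $S^3$. Reversing the orientation of $M$ changes the sign of the sum and replaces $A$ by $A^{-1}$. We may therefore assume that
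\begin{equation}\label{euler}
\sum_{i=1}^nb_iP_i=1,\qquad\text{where }P_i:=P/a_i.
\end{equation}
As a longitude of $O_i$ we take $\lambda_i:=(-P_i,(1-b_iP_i)/a_i)$, so that $\det(\mu_i,\lambda_i)=1$. For $\bc=(c_1,\dots,c_n)\in\N^n$, let $\ell_\bc\in\cS(M)$ be the union of the cores of the $O_i$, colored by the $c_i$. We write $M_k$ for the part of $M$ lying over $\Delta_k$.

We now realize the modules \eqref{solid} as spaces of functions. Adjoin a variable $z$ with $z^P=t$. Let $\cF$ be the ring of functions $\Z\to\Q(z)$, where two functions are identified if they differ at only finitely many points. We let $\cT$ and $s$ act on $\cF$ by
\[
(XF)(x):=t^{2x}F(x),\qquad(YF)(x):=F(x+1),\qquad(sF)(x):=F(-x).
\]
Every nonzero element of $R$ acts invertibly. The function $\gamma_i(x):=z^{-b_iP_ix^2}$ is even and is fixed by $e_{\mu_i}$. The functions
\[
v_{i,c}:=e_{c\lambda_i}\gamma_i,\qquad v_{i,c}(x)=z^{-b_iP_ix^2+2cP_ix-c^2P_i^2}\qquad(c\in\Z)
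\]
form a basis of $V_i:=\cT\gamma_i$. By \eqref{solid}, we may identify $\cS(O_i)$ with $V_i^-$ in such a way that $\chi_c$ becomes $u_{i,c}:=v_{i,c}-v_{i,-c}$.

For $1\leq k\leq n$ we define
\[
G_k:=V_1\cdots V_k,\qquad W_k:=D^{1-k}V_1^-\cdots V_k^-,\qquad L_k:=\cT W_k=\sum_{m\in\Z}Y^mRW_k.
\]
Then $G_k$ and $L_k$ are $s$-stable $\cT$-modules, $W_k$ is an $R^+$-module of odd functions, and $L_k^-=\cB W_k$. By Lemma \ref{morita}, $L_1=V_1$.

If $m=\sum c_iP_i$, then \eqref{euler} shows that $\prod_iv_{i,c_i}$ is $z^{-(x-m)^2}$ times a power of $t$, because $P$ divides $P_iP_j$ for $i\neq j$. Every integer $m$ arises in this way, so
\begin{equation}\label{Gn}
G_n=\bigoplus_{m\in\Z}\K g_m,\qquad g_m(x):=z^{-(x-m)^2},\qquad Yg_m=g_{m-1}.
\end{equation}
The space $DW_n$ is spanned by the functions $H_\bc:=D^{2-n}\prod_iu_{i,c_i}$. Explicitly, $H_\bc(x)=z^{-x^2}\rho_\bc(z^{2x})$, where
\begin{equation}\label{rho}
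\rho_\bc(w):=z^{-\sum_ic_i^2P_i^2}\;\frac{\prod_{i=1}^n\left(w^{c_iP_i}-w^{-c_iP_i}\right)}{\left(w^P-w^{-P}\right)^{n-2}}.
\end{equation}
Note that $\rho_\bc(1/w)=\rho_\bc(w)$ and that $\rho_\bc$ has a double zero at $w=1$.

\subsection{Quantum invariants of colored fibers}
Let $\cR$ be the space of all $\rho\in\Q[w^{\pm1},(w^{2P}-1)^{-1}]$ with $\rho(1/w)=\rho(w)$. From now on, $p$ is a prime not dividing $2P$, $\xi$ is a primitive $p$-th root of unity, and $\zeta:=-\xi^P$. Every primitive $2p$-th root of unity has this form, and setting $z=\xi$ gives $A=\zeta$. For $\rho\in\cR$ put
\[
\cG_\xi(\rho):=\sum_{x\in\F_p^\times}\xi^{-x^2}\rho\big(\xi^{2x}\big).
\]
We extend this to $\rho\in\Q(z)\otimes\cR$ by evaluating the coefficients at $z=\xi$. For a given $\rho$, this is possible once $p$ is large.

Formulas of the following type are well known (see \cite{LR}). We include a proof in order to fix the conventions.

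\begin{lemma}\label{wrt}
There is a constant $\nu\neq0$, depending on $M$ and $\xi$ but not on $\bc$, such that $\langle M,\ell_\bc\rangle_\zeta=\nu\,\cG_\xi(\rho_\bc)$.
\end{lemma}

\begin{proof}
We use the $\mathrm{SO}(3)$ TQFT of \cite{BHMV} at $A=\zeta$. Its framing anomaly only affects $\nu$. The space attached to a torus is the skein algebra of a solid torus, modulo the ideal generated by $\chi_{(p-1)/2}+\chi_{(p+1)/2}$. Using the solid torus with meridian $y$, we identify this space with the space of odd functions on $\F_p$ via $\chi_c\mapsto t^{2cx}-t^{-2cx}$. This identification respects the actions of $y$ and $f$. As $\kappa\neq0$ at $A=\zeta$, it respects the action of every curve.

The manifold $(S^2\setminus\bigcup d_i)\times S^1$ defines a multilinear form on this space. For odd $c_i$ with $1\le c_i\le p-2$, its value on $(\chi_{c_1},\dots,\chi_{c_n})$ is the dimension of the space attached to a sphere with $n$ colored points. By the Verlinde formula, this dimension is
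\[
-\frac1{2p}\sum_{x\in\F_p^\times}\big(t^{2x}-t^{-2x}\big)^{2-n}\prod_{i=1}^n\big(t^{2c_ix}-t^{-2c_ix}\big).
\]
These $\chi_c$ form a basis. Hence the form is a nonzero multiple of
\[
(u_1,\dots,u_n)\longmapsto\sum_{x\in\F_p^\times}\big(D^{2-n}u_1\cdots u_n\big)(x).
\]

The empty solid torus $O_i$ gives a nonzero eigenvector of $\mu_i$ with eigenvalue $-\delta$. This eigenvalue is simple, since the numbers $t^{2c}+t^{-2c}$ with $1\leq c\leq(p-1)/2$ are distinct. The vector is therefore a nonzero multiple of $u_{i,1}|_{z=\xi}$. Applying polynomials in $\lambda_i$, we see that the core colored by $c$ gives the same multiple of $u_{i,c}|_{z=\xi}$. The lemma follows by gluing.
\end{proof}

\section{Generators and relations for $\cS(M)$}

The goal of this section is the following result.

\begin{proposition}\label{upper}
There is a surjective linear map $\Lambda\colon DW_n\to\cS(M)$ which sends $H_\bc$ to $\ell_\bc$ and vanishes on $DW_n\cap(Y-1)G_n$.
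\end{proposition}

We first collect some local relations, and then add the exceptional fibers one at a time.

\subsection{Local relations}
Let $\Sigma$ be an oriented surface. We describe links in $\Sigma\times S^1$ by the arrow diagrams of D\c{a}bkowski and Mroczkowski \cite{DM}. These are ordinary link diagrams on $\Sigma$, with vertical framing, in which an arrow marks a place where a strand makes one full turn around $S^1$. Up to a power of $-A^3$, every framed link has such a diagram. We also allow fibers over points outside the diagram.

Orient a piece of a strand, and let $a^{\pm1}$ denote the insertion of an ascending or descending turn. Let $f_L$ and $f_R$ denote the insertion of a fiber to its left or right. Seen from the side, the fiber crosses the strand once. Resolving this crossing gives $f_L=Aa+A^{-1}a^{-1}$ and $f_R=A^{-1}a+Aa^{-1}$. Hence
\begin{equation}\label{arrow}
\kappa a=Af_L-A^{-1}f_R,\qquad\kappa a^{-1}=Af_R-A^{-1}f_L.
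\end{equation}
We also need one isotopy, which is among the moves in \cite{DM}:
\begin{equation}\label{slide}
\begin{gathered}
\text{passing over another strand and then ascending}\\
=\ \text{ascending and then passing under that strand.}
\end{gathered}
\end{equation}
It is obtained by interpolating linearly between the two height functions.

Suppose that a diagram $\Gamma$ meets a disc in two disjoint arcs. They cut the disc into two side regions and a middle region. Let $f_1$, $f_2$, and $f_{\rm mid}$ be fibers in these regions, and put $[\Gamma]:=(f_1+f_2-\delta f_{\rm mid})\Gamma$.

\begin{lemma}\label{band}
If $\Gamma$ and $\Gamma'$ are the two smoothings of a crossing, then $[\Gamma]=[\Gamma']$.
\end{lemma}

\begin{proof}
Let the ascending strand in \eqref{slide} run from west to east, and name the four regions at the crossing by compass directions. Let $\Gamma$ be the smoothing which joins NE to SW. By \eqref{arrow} and the Kauffman relation, \eqref{slide} reads
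\[
\big(Af_{\rm NE}-A^{-1}f_{\rm SE}\big)\big(A\Gamma+A^{-1}\Gamma'\big)=\big(Af_{\rm NW}-A^{-1}f_{\rm SW}\big)\big(A^{-1}\Gamma+A\Gamma'\big).
\]
On $\Gamma$ we have $f_{\rm NE}=f_{\rm SW}=f_{\rm mid}$, and on $\Gamma'$ we have $f_{\rm NW}=f_{\rm SE}=f_{\rm mid}$. Collecting terms gives the claim.
\end{proof}

The next lemma removes the strands which cross a vertical torus. Arguments of a similar kind appear in \cite{DW,GJV}.

\begin{lemma}\label{torus}
Let $c$ be a separating simple closed curve in $\Sigma$. Then $\cS(\Sigma\times S^1)$ is spanned by links disjoint from $c\times S^1$.
\end{lemma}

\begin{proof}
Consider a diagram $\Gamma$ which crosses $c$ in $m\geq2$ parallel strands, numbered cyclically and all oriented toward the same side. We work modulo diagrams which meet $c$ in fewer points. Let $a_{(j)}$ insert an ascending turn in the $j$-th strand.

Apply \eqref{slide} to a crossing between the strands in positions $j$ and $j+1$, and resolve this crossing on both sides. The terms containing a cap and a cup meet $c$ in fewer points after an isotopy. The remaining terms give $a_{(j+1)}\Gamma\equiv A^{\pm2}a_{(j)}\Gamma$, with a sign which does not depend on $j\in\Z/m$. Going once around $c$, we get $(1-A^{\pm2m})a_{(1)}\Gamma\equiv0$. Replacing $\Gamma$ by $a_{(1)}^{-1}\Gamma$ shows that $\Gamma\equiv0$. Since $c$ separates, $m$ is always even, and the lemma follows by induction.
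\end{proof}

\subsection{Adding an exceptional fiber}
The manifold $M_{k+1}$ is the union of $M_k$, $O_{k+1}$, and $\Pi\times S^1$, where $\Pi$ is a pair of pants. For $u\in\cS(M_k)$ and $v\in\cS(O_{k+1})$, let $u*v\in\cS(M_{k+1})$ be their union. A fiber can be moved between the three boundary components of $\Pi\times S^1$, so $*$ is $R^+$-bilinear.

\begin{lemma}\label{pants}
The elements $u*v$ generate $\cS(M_{k+1})$ as a $\cB$-module. They satisfy
\begin{align}
2\nabla D(u*v)&=(D\nabla u)*(Cv)+(Cu)*(D\nabla v),\label{r0}\\
C\big(u*(D\nabla v)\big)&=\nabla D\big(u*(Cv)\big)-2(D\nabla u)*v,\label{r1}\\
C\big((D\nabla u)*v\big)&=\nabla D\big((Cu)*v\big)-2u*(D\nabla v).\label{r2}
\end{align}
\end{lemma}

\begin{proof}
Any link can be pushed off the solid tori $O_i$. By Lemma \ref{torus}, it suffices to consider links which also miss $\partial M_k$. In the part over $\Pi$, we resolve all crossings and remove all arrows by \eqref{arrow}. This leaves disjoint horizontal curves and fibers. An inessential curve, together with everything it encloses, lies in a fibered solid torus and is therefore a polynomial in the fiber. The other curves are parallel to the boundary of $\Pi$. Everything can now be moved into collars of the three boundary tori, which proves the first claim.

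Number the boundary components of $\Pi$ so that $0$ is the outer one, $1$ belongs to $M_k$, and $2$ belongs to $O_{k+1}$. Let $y_i$ be the horizontal curve near the $i$-th component. Put $h_i:=(2f_i-\delta f_*)y_i$, where $f_i$ is a fiber between $y_i$ and that component and $f_*$ is a fiber on the other side of $y_i$.

If $\{i,j,l\}=\{0,1,2\}$, then $y_i$ and $y_jy_l$ are the two smoothings of a figure-eight curve. Lemma \ref{band} gives $h_i=(f_j+f_l-\delta f_*)y_jy_l$, that is,
\[
2h_i=h_jy_l+y_jh_l.
\]
By \eqref{comm}, the skeins $h_1$ and $h_2$ act on $u$ and $v$ as $2CQ-\delta QC=\kappa D\nabla$, while $h_0$ acts on $u*v$ as $2QC-\delta CQ=-\kappa\nabla D$. Each $y_i$ acts as $-C$. The cases $i=0,1,2$ are then \eqref{r0}, \eqref{r1}, and \eqref{r2}.
\end{proof}

The same three identities hold for odd functions $u,v\in\cF$ if $u*v$ is replaced by $D^{-1}uv$. Indeed, they become the product rules
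\begin{equation}\label{leibniz}
2\nabla(uv)=(\nabla u)(Cv)+(Cu)(\nabla v),\qquad C(u\,\nabla v)=\nabla(u\,Cv)-2(\nabla u)v,
\end{equation}
together with the second rule with $u$ and $v$ interchanged. The main point of this subsection is that these rules generate all relations among the functions involved. We first record some properties of the modules $L_k$.

\begin{lemma}\label{modules}
We have $G_k\subset L_k$ for $1\leq k\leq n$. For $k<n$, put $N:=D^{-1}L_k^-V_{k+1}^-$. Then the following hold.
\begin{enumerate}
\item The map $L_k^-\otimes_{R^+}V_{k+1}^-\to N$ given by $u\otimes v\mapsto D^{-1}uv$ is an isomorphism.
\item We have $\cB N=L_{k+1}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V:=V_{k+1}$. We have $W_kV^-=DW_{k+1}$. Since $DV^+\subset V^-$, we also have $W_kV^+\subset W_{k+1}$. As $V$ is stable under $Y^{\pm1}$, it follows that
\begin{equation}\label{LV}
L_kV\subset L_{k+1}.
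\end{equation}
Starting from $L_1=V_1$, this gives $G_k\subset L_k$ for all $k$.

(1) The $R$-module $V_i$ is free on the $v_{i,c}$ with $0\leq c<a_i$. The integers $\sum_{i\leq k+1}c_iP_i$ with $0\leq c_i<a_i$ are distinct modulo $P$. So the corresponding products $\prod_iv_{i,c_i}$ are linearly independent over $\K(X)$, and the multiplication map
\[
\K(X)G_k\otimes_{\K(X)}\K(X)V\longrightarrow\cF
\]
is injective. The $R^+$-module $V^-$ is finitely generated and torsion-free, hence free. By parity, a basis of it remains independent over $R=R^+\oplus DR^+$, and so over $\K(X)$. Since $L_k\subset\K(X)G_k$, the claim follows.

(2) As $W_{k+1}\subset N$, it suffices to show that $N\subset L_{k+1}$. If $m\neq0$, then $D_m^{k-1}Y^mRW_k\subset G_k$, and $D_m^{k-1}$ is coprime to $D$. Hence
\[
L_k=RW_k+G_k+DL_k.
\]
Next, $G_k^-$ is spanned by products of even and odd elements of $V_1,\dots,V_k$ in which the number $j$ of odd factors is odd. Writing each even factor $v$ as $D^{-1}(Dv)$ shows that such a product lies in $D^{j-1}W_k\subset W_k$. Taking odd parts in the last display therefore gives $L_k^-=W_k+DL_k^+$. Thus $N=W_{k+1}+L_k^+V^-$, which lies in $L_{k+1}$ by \eqref{LV}.
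\end{proof}

\begin{proposition}\label{induction}
For $1\leq k\leq n$ there is a surjective $\cB$-linear map $\Psi_k\colon L_k^-\to\cS(M_k)$. It sends $D^{1-k}u_1\cdots u_k$ to the union of the skeins $u_i\in V_i^-=\cS(O_i)$.
\end{proposition}

\begin{proof}
For $k=1$ this is the identification of Section 2.2. Suppose that $\Psi_k$ has been constructed. Put $U:=L_k$, $V:=V_{k+1}$, $E:=UV$, and $N:=D^{-1}U^-V^-$. Then $E$ is an $s$-stable $\cT$-module, and
\[
DN\subset E,\qquad E^-=U^+V^-+U^-V^+\subset N.
\]
By Lemma \ref{modules}(1), there is an $R^+$-linear map
\[
\psi\colon N\to\cS(M_{k+1}),\qquad\psi(D^{-1}uv):=\Psi_k(u)*v.
\]
We claim that
\begin{align}
\nabla D\,\psi(F)&=\psi(\nabla DF)&&\text{for }F\in N,\label{A}\\
C\,\psi(F)&=\psi(CF)&&\text{for }F\in E^-.\label{B}
\end{align}
The right-hand sides make sense because $\nabla DN$ and $CE^-$ lie in $E^-$. Identity \eqref{A} follows by comparing \eqref{r0} with \eqref{leibniz}.

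By Lemma \ref{morita}, $E^-$ is spanned by the functions $u\,\nabla v$, $(\nabla u)v$, and $Duv$, with $u\in U^-$ and $v\in V^-$. For the first two types, \eqref{B} follows from \eqref{r1}, \eqref{r2}, \eqref{leibniz}, and \eqref{A}. A function of the third type is $D^2F$ with $F\in N$. Here \eqref{B} follows from the last identity in \eqref{comm}, together with \eqref{A} and the $R^+$-linearity of $\psi$.

We now show that $\psi$ extends $\cB$-linearly to $\cB N$. Suppose that $\sum_j\beta_jF_j=0$ with $\beta_j\in\cB$ and $F_j\in N$. We must show that $\sum_j\beta_j\psi(F_j)=0$. By \eqref{Bdec} and \eqref{A}, we may assume that the relation has the form
\[
\sum_{j=0}^JC^jF_j=0.
\]
If $J=0$, there is nothing to prove. If $J>0$, then the relation shows that $Y^JF_J\in\sum_{-J\leq m<J}Y^mN$. For every $m$ we have $D_mY^mN=Y^mDN\subset E$. So the class of $Y^JF_J$ in $\cF/E$ is killed both by $D_J$ and by $\prod_{-J\leq m<J}D_m$. These are coprime, so $Y^JF_J\in E$, and hence $F_J\in E^-$. By \eqref{B}, we may now absorb $CF_J$ into $F_{J-1}$ without changing either sum. This lowers $J$, and the assertion follows by induction.

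The extension $\Psi_{k+1}$ is defined on $L_{k+1}^-$ by Lemma \ref{modules}(2), and it is surjective by Lemma \ref{pants}.
\end{proof}

\subsection{Closing up the manifold}
It remains to attach the solid torus $O_0$ lying over the complement of $\Delta_n$.

\begin{proof}[Proof of Proposition \ref{upper}]
Write $L:=L_n$ and $W:=W_n$. The meridian of $O_0$ is $y$, so $\cS(O_0)=(\cT/(Y-1)\cT)^-$, and the empty link is the class of $D$. For $\beta\in\cT^-$ and $F\in L^-$, let $\{\beta,F\}\in\cS(M)$ be the union of the class of $\beta$ with $\Psi_n(F)$. This pairing is balanced over $\cB$, and it vanishes if $\beta\in(Y-1)\cT$.

With $\alpha,\alpha'$ as in Lemma \ref{morita}, define
\[
\Lambda(H):=\{D,\alpha H\}+\{\nabla,\alpha'H\}\qquad(H\in L^+).
\]
For $\beta\in\cT^-$, the elements $\alpha\beta$ and $\alpha'\beta$ lie in $\cB$. Hence
\[
\Lambda(\beta F)=\{(D\alpha+\nabla\alpha')\beta,F\}=\{\beta,F\}\qquad(F\in L^-).
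\]
In particular, $\Lambda(DF)$ is the image of $\Psi_n(F)$ in $\cS(M)$. Thus $\Lambda(H_\bc)=\ell_\bc$. Moreover $\Lambda(L^+)=\cS(M)$, because every link can be pushed off $O_0$.

Suppose that $H\in L^+\cap(Y-1)L$. Then $H=\sum_j\beta_jF_j$ with $\beta_j\in(Y-1)\cT$ and $F_j\in W$. The right ideal $(Y-1)\cT$ is $s$-stable, so by taking even parts we may assume that every $\beta_j$ is odd. It follows that $\Lambda(H)=0$.

Finally, $L=\sum_mY^mRW=RW+(Y-1)L$. Taking even parts gives
\[
L^+=DW+\big(L^+\cap(Y-1)L\big).
\]
So the restriction of $\Lambda$ to $DW$ is still surjective. It vanishes on $DW\cap(Y-1)G_n$ because $G_n\subset L$.
\end{proof}

\section{Gauss sums weighted by rational functions}

To prove Theorem \ref{main}, we must show that the sums $\cG_\xi$ satisfy no relations beyond those in Proposition \ref{upper}. The key step is the following.

\begin{proposition}\label{poles}
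Let $\rho\in\Q(z)\otimes\cR$. Suppose that, for infinitely many primes $p$, there is a primitive $p$-th root of unity $\xi$ with $\cG_\xi(\rho)=0$. Then $\rho$ is a Laurent polynomial in $w$.
\end{proposition}

The proof uses Weil's bound for character sums in its incomplete form (see \cite[Chapters 11 and 12]{IK}). Let $I$ be an arithmetic progression with at most $p$ terms and with difference prime to $p$. If $h\in\F_p[m]$ is squarefree of degree $d\geq1$, then
\[
\sum_{m\in I}\left(\frac{h(m)}p\right)=O\big(d\sqrt p\log p\big).
\]
Expanding the product $\prod_j\frac12\big(1-\big(\frac{h_j(m)}p\big)\big)$ gives the following standard consequence.

\begin{lemma}\label{weil}
Let $h_1,\dots,h_k\in\Z[m]$ be fixed nonconstant polynomials whose product has no repeated root. The number of $m\in I$ for which every $h_j(m)$ is a quadratic nonresidue modulo $p$ is $2^{-k}|I|+O(\sqrt p\log p)$.
\end{lemma}

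We write $\mathfrak g:=\sum_{x\in\F_p}\xi^{-x^2}\neq0$. Completing the square gives
\begin{equation}\label{gauss}
\sum_{x\in\F_p}\xi^{-x^2+2mx}=\mathfrak g\,\xi^{m^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{poles}]
After clearing denominators, we may assume that $\rho=\sum_{j\in J}z^j\rho_j$, with $J\subset\Z$ finite and $\rho_j\in\cR$. Let $p$ be a large prime as in the hypothesis, and put
\[
\widehat\rho_j(m):=\frac1p\sum_{w^p=1,\ w\neq1}\rho_j(w)w^m\qquad(m\in\F_p).
\]
These numbers are rational by Galois invariance, and $\widehat\rho_j(-m)=\widehat\rho_j(m)$. By Fourier inversion, $\sum_m\widehat\rho_j(m)w^m$ equals $\rho_j(w)$ at the primitive $p$-th roots of unity and equals $0$ at $w=1$. Hence \eqref{gauss} gives
\[
0=\cG_\xi(\rho)=\mathfrak g\sum_{r\in\F_p}\eta(r)\xi^r,\qquad\eta(r):=\sum_{j\in J}\ \sum_{\substack{m\in\F_p\\m^2=r-j}}\widehat\rho_j(m).
\]
The $\eta(r)$ are rational, so they are all equal. By Lemma \ref{weil}, there is an $r$ for which every $r-j$ is a nonresidue. For this $r$ the sum defining $\eta(r)$ is empty. Thus $\eta$ vanishes identically.

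Now fix $i\in J$. Call an integer $m$ with $p/3<m<2p/3$ \emph{good} if $m^2+i-j$ is a nonresidue for every $j\in J\setminus\{i\}$. For good $m$ we have
\begin{equation}\label{good}
2\widehat\rho_i(m)=\eta(m^2+i)=0.
\end{equation}
By Lemma \ref{weil}, each residue class modulo $2P$ contains $\gg p$ good integers.

On the other hand, for $p$ large and $p/3<m<2p/3$, the differential
\[
\frac{\rho_i(w)w^m}{w^p-1}\,\frac{dw}w
\]
is regular at $0$ and at $\infty$. Its residues at the primitive $p$-th roots of unity add up to $\widehat\rho_i(m)$, and its other poles are $2P$-th roots of unity $\omega$. The residue theorem, with the substitution $w=\omega e^u$, gives
\[
\widehat\rho_i(m)=-\sum_{\omega^{2P}=1}\omega^m\pi_\omega(m),\qquad\pi_\omega(m):=\operatorname*{Res}_{u=0}\frac{\rho_i(\omega e^u)\,e^{mu}}{\omega^pe^{pu}-1}.
\]
Each $\pi_\omega$ is a polynomial in $m$ whose degree is bounded independently of $p$. It is the zero polynomial only if $\rho_i(w)/(w^p-1)$ is regular at $\omega$.

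By \eqref{good}, for each $l$ modulo $2P$, the polynomial $\sum_\omega\omega^l\pi_\omega$ has $\gg p$ zeros. For $p$ large it is therefore zero. As this holds for every $l$, all the $\pi_\omega$ are zero. So $\rho_i$ has no pole at any $\omega$, and it is a Laurent polynomial.
\end{proof}

We next express the sums $\cG_\xi$ as radial limits, in the spirit of \cite{LZ}. If $\rho\in\cR$ has the Laurent expansion $\sum_mc(m)w^m$ at $w=0$, we put
\[
\Theta(\rho):=\sum_mc(m)z^{m^2}.
\]
For large $m$, the coefficient $c(m)$ is a polynomial in $m$ with periodic coefficients. Thus $\Theta(\rho)$ converges for $|z|<1$. Up to a polynomial, it is a combination of series $\sum_{m\geq0}m^j\psi(m)z^{m^2}$ with $\psi$ periodic. We use the term false theta function for all such combinations, and we extend $\Theta$ linearly over $\Q(z)$.

\begin{lemma}\label{radial}
Suppose that $\rho\in\cR$ is regular at $w=1$ and vanishes there. Then $\Theta(\rho)\to\mathfrak g^{-1}\cG_\xi(\rho)$ as $z\to\xi$ radially.
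\end{lemma}

\begin{proof}
Put $z=\xi e^{-\varepsilon}$. By \eqref{gauss},
\[
\mathfrak g\,\Theta(\rho)=\sum_{x\in\F_p}\xi^{-x^2}\sum_mc(m)\xi^{2mx}e^{-\varepsilon m^2}.
\]
Termwise integration shows that the inner sum equals
\[
\frac1{\sqrt\pi}\int_{\R+i}\rho\big(\xi^{2x}e^{2i\sqrt\varepsilon u}\big)e^{-u^2}\,du.
\]
The function $\rho$ is regular at $\xi^{2x}$. So on the range $|\operatorname{Re}u|\leq\varepsilon^{-1/4}$, the first factor tends uniformly to $\rho(\xi^{2x})$ as $\varepsilon\to0^+$. On the rest of the line it is bounded by a fixed power of $1/\varepsilon$, so that part of the integral tends to zero. The inner sum therefore tends to $\rho(\xi^{2x})$, and the term $x=0$ contributes nothing.
\end{proof}

\section{Explicit form and proof of the main results}

We keep the notation of Section 2.2, and in particular the orientation convention \eqref{euler}. With $\rho_\bc$ as in \eqref{rho}, define
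\[
Z_\bc:=\Theta(\rho_\bc).
\]
Every exponent $m$ in the expansion of $\rho_\bc$ is congruent modulo $P$ to a sum $\sum_i\pm c_iP_i$. Hence $m^2\equiv\sum_ic_i^2P_i^2\pmod P$, and $Z_\bc$ is a Laurent series in $A$ with integer coefficients. Lemmas \ref{wrt} and \ref{radial} give
\begin{equation}\label{limit}
\langle M,\ell_\bc\rangle_\zeta=\nu\,\cG_\xi(\rho_\bc)=\nu\mathfrak g\lim_{A\to\zeta}Z_\bc.
\end{equation}

\begin{theorem}\label{explicit}
The classes $\ell_\bc$ span $\cS(M)$. For a finite sum $\sigma=\sum_\bc r_\bc\ell_\bc$ with $r_\bc\in\K$, the following are equivalent.
\begin{enumerate}
\item We have $\sigma=0$ in $\cS(M)$.
\item For infinitely many primes $p$, there is a primitive $2p$-th root of unity $\zeta$ with $\langle M,\sigma\rangle_\zeta=0$.
\item The function $\rho:=\sum_\bc r_\bc\rho_\bc$ is a Laurent polynomial in $w$, and $\Theta(\rho)=0$.
\item We have $\sum_\bc r_\bc Z_\bc=0$.
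\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is contained in Proposition \ref{upper}. The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are clear, and $(4)\Rightarrow(2)$ follows from \eqref{limit}.

$(2)\Rightarrow(3)$. By \eqref{limit} and Proposition \ref{poles}, $\rho$ is a Laurent polynomial in $w$. Hence $\Theta(\rho)$ is a rational function of $z$. By \eqref{limit} it vanishes at infinitely many roots of unity, so it is zero.

$(3)\Rightarrow(1)$. Put $H:=\sum_\bc r_\bc H_\bc\in DW_n$, so that $\sigma=\Lambda(H)$. Write $\rho=\sum_mh_mz^{-m^2}w^m$, a finite sum with $h_m\in\Q(z)$. Then
\[
H=\sum_mh_mg_m,\qquad\sum_mh_m=\Theta(\rho)=0.
\]
The space $\Q(z)G_n=\bigoplus_{0\leq i<P}z^iG_n$ is a direct sum of torsion-free $R$-modules, and $D^{n-2}H\in G_n$. Hence $H\in G_n$, that is, all the $h_m$ lie in $\K$. By \eqref{Gn}, the condition $\sum_mh_m=0$ now means that $H\in(Y-1)G_n$. So $\sigma=0$ by Proposition \ref{upper}.
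\end{proof}

The results stated in the introduction now follow quickly.

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Every $\sigma\in\cS(M)$ has the form $\sum_\bc r_\bc\ell_\bc$, and Theorem \ref{main} is the implication $(2)\Rightarrow(1)$. By the equivalence of (1) and (4), the series $Z_\sigma:=\sum_\bc r_\bc Z_\bc$ depends only on $\sigma$, and $\sigma\mapsto Z_\sigma$ is an isomorphism onto the $\K$-span of the $Z_\bc$. The limit formula is \eqref{limit}, with $\nu_\zeta:=\nu\mathfrak g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By \cite{GL}, the value of $\varphi_M(\sigma)$ at $A=\zeta$ is $\langle M,\sigma\rangle_\zeta$, up to a nonzero normalizing factor. So if $\varphi_M(\sigma)=0$, then $\sigma$ becomes zero over $\K$ by Theorem \ref{main}, which means that $\sigma$ is torsion. Conversely, the Habiro ring is a domain \cite{Habiro}, so the target of $\varphi_M$ is torsion-free.

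(2) For such a diffeomorphism $\phi$, the classes $\sigma$ and $\phi(\sigma)$ have the same WRT invariants. Now apply Theorem \ref{main} to their difference.
\end{proof}

\section{Examples and concluding remarks}

\subsection{Examples}
We first check the conventions on $S^3$, with $(a_1,a_2)=(2,3)$. Here
\[
Z_\bc=2\big(t^{2c_1c_2}-t^{-2c_1c_2}\big),
\]
which is proportional to the invariant of the colored Hopf link. The regular fiber $f$ corresponds to $-(w^6+w^{-6})\rho_{(1,1)}$, and we find
\[
\frac{Z_f}{Z_\emptyset}=-\frac{t^{18}-t^6-t^2+t^{-2}}{t^2-t^{-2}}=1-A^8-A^{12}-A^{16}.
\]
This is the Kauffman bracket of a trefoil with the framing induced by its torus, as it should be.

Next let $M$ be the Poincar\'e sphere, with $(a_1,a_2,a_3)=(2,3,5)$, and put $q:=A^4=z^{120}$. Expanding \eqref{rho} gives
\begin{align*}
Z_{(1,1,1)}&=A^{-12}\big(1-q-q^3-q^7+q^8+q^{14}+q^{20}+\cdots\big),\\
Z_{(1,1,2)}&=A^{-14}\big(1-q-q^2-q^4+q^{11}+q^{15}+q^{18}+\cdots\big),\\
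Z_{(2,1,1)}&=2A^{-34}\big(q^2-1\big).
\end{align*}
Up to their first terms and a monomial factor, the first two are the false theta functions of \cite{LZ}.

Every $\rho_\bc$ has at most simple poles on the unit circle, and they occur only where $w^{30}=-1$. On this set, the numerator in \eqref{rho} is either zero or agrees up to sign with the numerator for $(1,1,1)$ or for $(1,1,2)$. These two numerators are not proportional there. Theorem \ref{explicit} thus shows that $\ell_{(1,1,1)}$, $\ell_{(1,1,2)}$, and $\ell_{(2,1,1)}$ form a basis of $\cS(M)$, in agreement with the known dimension.

The theorem also produces relations. For example, the poles cancel in
\[
z^{2161}\rho_{(3,1,1)}+z^{361}\rho_{(1,1,1)}=\big(w^{15}+w^{-15}\big)\big(w^{10}-w^{-10}\big)\big(w^6-w^{-6}\big).
\]
Applying $\Theta$ gives $q^{18}Z_{(3,1,1)}+q^3Z_{(1,1,1)}=2(1-q-q^3+q^8)$. Hence, in $\cS(M)$,
\[
(1+q)\big(q^{18}\ell_{(3,1,1)}+q^3\ell_{(1,1,1)}\big)=A^{34}\big(q^7+q^6+q^5+q^4+q^3-1\big)\ell_{(2,1,1)}.
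\]
At $A=-1$ this reads $\tau^2=2\tau$, where $\tau$ is the trace of the exceptional fiber of order two. That trace is indeed $2$ on the trivial representation and $0$ on the two irreducible representations in $\mathrm{SL}_2(\mathbb C)$.

\subsection{Concluding remarks and questions}
Lemmas \ref{band}, \ref{torus}, and \ref{pants} do not use the assumption that $M$ is a homology sphere. That assumption enters in Lemma \ref{modules}(1), where the $a_i$ must be coprime, and in \eqref{Gn}, which makes $G_n/(Y-1)G_n$ one-dimensional. For other Seifert manifolds, roots of unity whose order shares a factor with $|H_1(M;\Z)|$ should carry additional information.

\begin{question}
What is the kernel of the evaluation map for a Seifert fibered rational homology sphere with at least three exceptional fibers?
\end{question}

Our method depends on the fibration, and it says nothing about the hyperbolic manifolds considered in \cite{GL}. It may be better suited to other gauge groups. There the Gauss sums of Section 4 would involve several variables, and a substitute for the argument with quadratic nonresidues would be needed.

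\begin{question}
Does Theorem \ref{main} hold for the $\mathrm{SL}_N$ skein modules of Seifert homology spheres when $N\geq3$?
\end{question}

\end{document}
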